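\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\kk}{\mathbf k}
\newcommand{\p}{\mathfrak p}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\Ga}{\mathcal G}
\newcommand{\Ker}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\U}{{\rm U}}
\newcommand{\OO}{{\rm O}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\sg}[1]{{}^\sigma\!#1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
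\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\bf\Large The critical values of the standard $L$-functions for $\GSp_{2n}\times\GL_1$\\ and Deligne's period}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We prove that the critical values in the right half-plane of the twisted standard $L$-function of a Siegel cusp form of weight $k_1\ge\ldots\ge k_n\ge n+1$ are algebraic and $\Aut(\C)$-equivariant after division by the Petersson norm and elementary factors, with no exceptional case. The new case is $s=1$ with a trivial or quadratic character, where we replace the Eisenstein series by intersection numbers of special cycles. For forms of general type with $k_1>\ldots>k_n>n+1$, we then identify the Petersson norm with Deligne's period of the standard motive, realized in the cohomology of a ball quotient. This proves Deligne's conjecture for these $L$-functions up to algebraic factors.
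\end{abstract}

\tableofcontents

\section{Introduction}
Deligne \cite{De} conjectured that a critical value of a motivic $L$-function is an algebraic multiple of a determinant of periods. For the standard $L$-function of a Siegel cusp form of degree $n$, the known results use a Petersson norm in place of this determinant. They begin with Harris \cite{Ha81} and Sturm \cite{St}, and were extended in \cite{BS,Ko,Mi,Sh00}, among other works. Horinaga, Pitale, Saha and Schmidt \cite{HPSS} treated arbitrary levels, twists by Dirichlet characters $\chi$, and all weights $k_1\ge\ldots\ge k_n\ge n+1$ with entries of the same parity. The archimedean computation of Liu \cite{Liu} gives access to weights of mixed parity, and Horinaga and Kakuhama \cite{HK} have recently dealt with the left half-plane.

Two problems pointed out in \cite{HPSS} have remained. The first is the critical point $s=1$ when $\chi^2=1$. It is settled in \cite{HK} if $\chi$ ramifies at a prime where the cusp form is unramified. For $\chi=1$ it is open even in level one, when $n\equiv1\pmod4$ and $n>1$; see the introduction of \cite{HK}. The second problem is to compare the Petersson norm with Deligne's period. We solve the first completely, and the second, up to algebraic factors, for forms of general type and regular weight. Write $\kk=(k_1,\ldots,k_n)$ and $|\kk|=k_1+\ldots+k_n$.

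\begin{theorem}\label{t:A}
Let $k_1\ge\ldots\ge k_n\ge n+1$ be integers, and let $F\ne0$ be a holomorphic Siegel cusp form of weight $\kk$ and principal level $N$ with Fourier coefficients in a CM field. Let $S$ be a finite set of places containing $\infty$ and the primes dividing $N$, and assume that $F$ is a Hecke eigenform outside $S$. Let $\chi$ be a Dirichlet character and $r$ an integer with $1\le r\le k_n-n$ and $\chi(-1)=(-1)^{r+n}$. Then the standard $L$-function $L^S(s,F,\chi)$ is holomorphic at $r$, and
\[
 D(F,\chi,r)=\frac{L^S(r,F,\chi)}{(2\pi i)^{(n+1)r}\,\Ga(\chi)^{n+1}\,\pi^{|\kk|}\langle F,F\rangle}
\]
satisfies $\sigma(D(F,\chi,r))=D(\sg F,\sg\chi,r)$ for all $\sigma\in\Aut(\C)$.
\end{theorem}

The case $r=1$, $\chi^2=1$ is the new one. It also settles the one critical value in the left half-plane that is excluded in \cite{HK}.

\begin{corollary}\label{c:A}
Let $n$ be odd, and let $F$ be as above with $N=1$ and $S=\{\infty\}$. Then the numbers $L^S(1,F,1)/\pi^{|\kk|+n+1}\langle F,F\rangle$ and $L^S(0,F,1)/\pi^{|\kk|}\langle F,F\rangle$ are algebraic and $\Aut(\C)$-equivariant.
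\end{corollary}

\begin{remark}
The period in \cite{HPSS} is $\pi^{nk_1}$ times the norm of a nearly holomorphic derivative of $F$; it is a rational multiple of $\pi^{|\kk|}\langle F,F\rangle$. Our power of $i$ agrees up to sign with the one stated there unless $nk_1$ is odd. It is the power for which $D(F,\chi,r)$ is real when $\chi^2=1$, as equivariance under complex conjugation requires.
\end{remark}

We say that $F$ is of \emph{general type} if its standard transfer $\Pi$ to $\GL_{2n+1}$ (see \cite{Ar}) is cuspidal. The standard motive $M$ of $F$, which has rank $2n+1$ and weight $0$, is then cut out of the cohomology of a Shimura variety for $\U(2n,1)$ and is defined over $\Q$; see Section \ref{s:motive}. We embed its field of coefficients in $\C$ and write $c^\pm$ for Deligne's periods at this embedding.

\begin{theorem}\label{t:B}
Let $F$ be as in Theorem \ref{t:A}. Assume that $F$ is of general type and that $k_1>\ldots>k_n>n+1$. Then
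\[
 \pi^{|\kk|}\langle F,F\rangle\in\Qb^\times c^+(M)=\Qb^\times c^-(M).
\]
For every Dirichlet character $\chi$ and every critical integer $r$, in either half-plane,
\[
 L^S(r,F,\chi)\in\Qb\cdot c^+(M\otimes\chi(r)).
\]
\end{theorem}

A relation of this kind was derived by Yoshida \cite{Yo} from conjectures on motives. We know of no earlier unconditional case with $n\ge3$.

\begin{remark}
Theorem \ref{t:B} falls short of the full conjecture. It does not place the quotient in the field of coefficients, and it excludes endoscopic forms and non-regular weights. Its proof uses the endoscopic classification for unitary groups \cite{Mok,KMSW}, whose remaining inputs are supplied by \cite{AGIKMS,HD}. Theorem \ref{t:A} does not use the classification.
\end{remark}

Let us describe the proofs. For $r=1$ and $\chi^2=1$, the Eisenstein series of the pullback formula need not be nearly holomorphic. We split its finite section into Siegel--Weil sections. Each piece belongs to a quadratic space of signature $(2n+2,0)$ or $(2n,2)$. The definite pieces give classical theta series. For the others we use the lift of Kudla--Millson \cite{KM} and Funke--Millson \cite{FM}. It sends cusp forms to interior cohomology, where the intersection pairing is rational, and the Rallis inner product formula turns this pairing into $L^S(1,F,\chi)$. Bruinier and Funke \cite{BF} combined the same two tools to study the injectivity of the lift.

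For Theorem \ref{t:B}, linear algebra expresses $c^\pm(M)^2$ as a product $Q_1\cdots Q_n$ of Hodge norms. In Section \ref{s:unitary} we identify this product with a value at $s=1$ of the $L$-function of $\Pi$ twisted by a CM form. Such factorizations were predicted by Harris \cite{Ha97}. Grobner, Harris and Lin \cite{GHL} obtain them from the Ichino--Ikeda formula under several hypotheses; Januszewski \cite{Ja} has proved the archimedean one, but a conjecture on the non-vanishing of central values remains. We follow instead Harris's idea of using the rationality of theta lifts \cite{Ha99}. Our groups differ in size by one, so no central value occurs. In Section \ref{s:eis} we replace the CM form by an Eisenstein series, which splits the $L$-value into two critical values of $F$. This step is modelled on Mahnkopf \cite{Ma}, Grobner--Harris \cite{GH} and Chen \cite{Ch}.

\subsection{Notation}\label{s:not}
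Let $\rho_\kk$ be the representation of $\GL_n$ over $\Q$ with highest weight $\kk$, equipped with a $\U(n)$-invariant inner product that is rational on rational vectors. We write $S_\kk(N)\subset M_\kk(N)$ for the holomorphic cusp forms and modular forms of weight $\rho_\kk$ on the principal congruence subgroup $\Gamma(N)$, and $\widehat\Gamma(N)$ for the closure of $\Gamma(N)$ in $\Sp_{2n}(\widehat\Z)$. Both spaces are stable under the action $F\mapsto\sg F$ of $\Aut(\C)$ on Fourier coefficients \cite{Sh00}. For complex conjugation we write $F^*$. The product $\langle F,G\rangle$ is the mean value of $\langle\rho_\kk(y^{1/2})F,\rho_\kk(y^{1/2})G\rangle$ on a fundamental domain. Hecke operators are those of $\Sp_{2n}$. The Gauss sum $\Ga(\chi)$ and the Euler factors are as in \cite{HPSS}. In particular the factor at $p\notin S$ is $1$ if $\chi$ ramifies at $p$, so we may add such primes to $S$.

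We write $x\sim y$ if $x,y\ne0$ and $x/y\in\Qb$. For a symplectic, orthogonal or unitary group $G$, the quotient $[G]=G(\Q)\backslash G(\A)$ has volume $1$, and compact open subgroups of $G(\A_f)$ have rational volume. By the Gauss--Bonnet theorem for arithmetic groups, the measure on $G(\R)$ is then a rational multiple of the Euler--Poincar\'e measure for the groups that we integrate over. Hence \emph{formal degrees of discrete series are rational}.

\section{Theta lifts to orthogonal groups}\label{s:orth}
\subsection{The inner product formula}
We use the following theorem here and in Section \ref{s:unitary}; see \cite{KR94}, \cite[\S11]{GQT} and \cite{Ya}. The symbol $\omega$ denotes the Weil representation.

\begin{theorem}[Rallis inner product formula]\label{t:rallis}
Let $(G,H)$ be $(\Sp_{2n},\OO(V))$ with $\dim V=2n+2$, or a pair of unitary groups in $m$ and $m+1$ variables. Let $f,f'$ lie in a sum of cuspidal representations of $G$ with the same components outside $S$, whose lifts to the smaller members of the Witt tower of $H$ vanish. Then the lifts to $H$ are cuspidal. For data unramified outside $S$, the product $\langle\theta(\phi,f),\theta(\phi',f')\rangle$ is a non-zero rational constant, independent of $f,f',\phi,\phi'$, times the constant term at $s=0$ of
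\[
 \frac{L^S(1+s)}{B^S(s)}\int_{G(\Q_S)}\langle\omega(g)\phi,\phi'\rangle\,\overline{\langle gf,f'\rangle}\,\|g\|^{-s}\,dg.
\]
Here $\|g\|$ is a height independent of $H$, and $L$ is the standard $L$-function twisted by the character $\chi$ of $V$, respectively by the inverse of the splitting character. The function $B^S$ is a product of Dirichlet $L$-functions. Its value at $0$ is $L^S(n+1,\chi)\prod_{j=1}^n\zeta^S(2j)$, respectively $\prod_{j=2}^{m+1}L^S(j,\eta^j)$, where $\eta$ is the character of the quadratic field.
\end{theorem}

\subsection{Archimedean computations}\label{s:arch}
Let $n+1\le\kappa\le k_n$ and $\ell=|\kk|-n\kappa$. For a quadratic space $V$ of dimension $2\kappa$, let $V_\kk\subset V^{\otimes\ell}$ be the space of harmonic tensors of shape $\kk-(\kappa,\ldots,\kappa)$. Let $u\in(\Q^n)^{\otimes\ell}$ be a tensor of this shape. For $x\in V^n={\rm Hom}(\Q^n,V)$, let $P_u(x)\in V_\kk$ be the harmonic projection of $x^{\otimes\ell}u$. It is a pluriharmonic polynomial in $x$. By invariant theory,
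\begin{equation}\label{e:R}
 (P_u(x),P_{u'}(x'))=R_{u,u'}(\text{Gram matrix of }(x,x')),
\end{equation}
where $R=(R_{u,u'})$ is a polynomial with rational coefficients that depends only on $\kk$ and $\kappa$. This is Ibukiyama's polynomial \cite{Ib}.

Suppose that $V$ has signature $(2\kappa-q,q)$ with $q\in\{0,2\}$, and let $e_\alpha$ run through the positive vectors of an orthonormal basis of $V_\R$. Let $\varphi^{(n)}_q$ be the Schwartz form of Kudla and Millson on $V_\R^n$. It takes values in $nq$-forms on the space of oriented negative $q$-planes, and it is the Gaussian if $q=0$. By \cite{KM}, it has scalar weight $\kappa$ under $\U(n)$, and
\[
 \varphi^{(n)}_q\wedge\varphi^{(n)}_q=\varphi^{(2n)}_q,\qquad\varphi^{(n)}_2(0)=\mathfrak e^n,
\]
where $\mathfrak e$ is the Euler form. The form of Funke and Millson \cite{FM} is
\[
 \varphi_q(u)=P_u(A_1,\ldots,A_n)\varphi^{(n)}_q,\qquad A_j=\frac12\sum_\alpha\Big(x_{\alpha j}-\frac1{2\pi}\frac\partial{\partial x_{\alpha j}}\Big)e_\alpha .
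\]
Since $P_u$ is pluriharmonic, $\varphi_0(u)=P_u(x)e^{-\pi\tr(x,x)}$. For $g\in\Sp_{2n}(\R)$ put
\[
 m_q(g;u,u')=\int_{V_\R^n}\omega(g)\varphi_q(u)\wedge\varphi_q(u')\,dx,
\]
where the coefficients in $V_\kk$ are contracted and $dx$ is self-dual.

\begin{lemma}\label{l:coeff}
\begin{enumerate}
\item The function $m_0$ is a matrix coefficient of the lowest $K$-type of the holomorphic discrete series of weight $\kk$. The form $\pi^\ell m_0(1;u,u')$ is rational and positive definite.
\item We have $m_2=\pm m_0\,\mathfrak e^{2n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from \cite{KV} and the values of Gaussian moments. For part 2, recall that $m_q$ is, up to a Weil index, the restriction to the open orbit of the Siegel--Weil section $g\mapsto\omega(g)(\varphi_q(u)\wedge\varphi_q(u'))(0)$ on $\Sp_{4n}(\R)$. For both signatures the Weil index is $\pm i^{n\kappa}$, and the sections lie in the same degenerate principal series. By \eqref{e:R},
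\[
 \varphi_q(u)\wedge\varphi_q(u')=R_{u,u'}\big(((A_j,A_l))_{j,l\le2n}\big)\varphi^{(2n)}_q.
\]
On functions that are Gaussian in the negative variables, $(A_j,A_l)$ acts as an element of $\mathfrak{sp}_{4n}(\C)$ that does not depend on $q$. Indeed, the negative variables contribute only annihilation operators to a raising operator. The section of $\varphi_q^{(2n)}$ is the standard section of scalar weight $\kappa$ multiplied by $\varphi^{(2n)}_q(0)$. The assertion follows.
\end{proof}

\begin{lemma}\label{l:nolift}
Let $p+q\le2n$ be even and $(p,q)\ne(2n,0)$. Then the holomorphic discrete series of weight $\kk$ has no theta lift to $\OO(p,q)$. If $\chi^2=1$ and $\chi(-1)=(-1)^{n+1}$, then $L^S(s,F,\chi)$ is holomorphic at $s=1$.
\end{lemma}
\begin{proof}
We have $k_n-(p-q)/2\ge2$. The highest weight of every $K$-type is at least $\kk$ in each entry \cite[Lemma 3.3]{HPSS}, so the lowest $K$-type has minimal degree. If there were a lift, this $K$-type would occur in the joint harmonics \cite{Ho}. The first two columns of the partition $(k_j-(p-q)/2)_j$ would then have total length at most $p$ \cite{KV}. But their total length is $2n>p$.

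By \cite[Theorem 7.2.5]{KR94}, a pole at $s=1$ gives a non-zero lift to a quadratic space of dimension $2n$ and character $\chi$. The sign of $\chi$ excludes the signature $(2n,0)$.
\end{proof}

\subsection{Special cycles and the action of $\Aut(\C)$}
For the rest of this section $\kappa=n+1$. Let $V$ be a quadratic space over $\Q$ of signature $(2n+2-q,q)$, $q\in\{0,2\}$. Let $X$ be the adelic locally symmetric space of oriented negative $q$-planes for $\OO(V)$, at a neat level. It is finite for $q=0$, and a complex manifold of dimension $2n$ for $q=2$. Put $H=H^{nq}(X,V_\kk\otimes\C)$, and let $H_!\subset H$ be the image of the cohomology with compact support. Both have a rational structure. On $H_!$ we use the rational bilinear form
\[
 (\alpha,\beta)=\int_X\alpha\wedge\beta\Big/\int_X\mathfrak e^{2n}.
\]
The denominator lies in $\Q^\times$ by Hirzebruch--Mumford proportionality. For $q=0$ it is to be read as $|X|$.

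Let $\phi$ be a Schwartz function on $V(\A_f)^n$ fixed by $\widehat\Gamma(N)$ and by the level of $X$. The theta series of $\varphi_q\otimes\phi$ is a closed form on $X$. The main theorem of \cite{KM,FM} states that its class $\Theta(\phi)$ lies in $M_\kk(N)\otimes H$, and that its Fourier coefficient at $T>0$ is Poincar\'e dual to the sum of the special cycles of the $x\in V^n$ with $(x,x)=2T$, taken with coefficients $P_u(x)$ and weighted by the values of $\phi$. As $\kk$ is not a singular weight, these coefficients determine $\Theta(\phi)$. Therefore
\begin{equation}\label{e:thetaeq}
 \sg\Theta(\phi)=\Theta(\sigma\circ\phi),
\end{equation}
where $\sigma$ acts on both factors. Let $\Theta^\circ(\phi)$ be the orthogonal projection to $S_\kk(N)\otimes H$. By Lemma \ref{l:nolift} and Theorem \ref{t:rallis}, the lift of a cusp form $G$ is cuspidal. So it is rapidly decreasing, its class $\langle\Theta(\phi),G\rangle$ lies in $H_!$, and its cup products are computed by integration \cite{Bo}. We can thus define
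\[
 \Ker(\phi,\phi')=(\Theta^\circ(\phi),\Theta^\circ(\phi'))\in S_\kk(N)\otimes S_\kk(N).
\]
The proof of the next result avoids the question whether the cuspidal projection is rational.

\begin{proposition}\label{p:kereq}
We have $\sg\Ker(\phi,\phi')=\Ker(\sigma\circ\phi,\sigma\circ\phi')$.
\end{proposition}
\begin{proof}
Consider the span of all $l(\Theta(\phi''))$, where $\phi''$ varies and $l$ is a linear form on $M_\kk(N)$ that vanishes on $S_\kk(N)$. Let $B$ be its intersection with $H_!$. By \eqref{e:thetaeq}, $B$ is stable under $\Aut(\C)$. Given a linear form $l$ on $S_\kk(N)$, call an extension $\tilde l$ to $M_\kk(N)$ \emph{admissible} for $\phi$ if $\tilde l(\Theta(\phi))$ lies in $H_!$ and is orthogonal to $B$.

If $l=\langle\,\cdot\,,G\rangle$ with $G\in S_\kk(N)$, then the same formula defines an admissible extension. To see the orthogonality, pair the lift of $G$ with $\Theta(\phi'')$. The result is a theta lift back to $\Sp_{2n}$. It is a cusp form by M\oe glin's theorem \cite{Moe}, which says that when the lift of a cuspidal representation is non-zero and cuspidal, lifting back returns the original representation.

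Two admissible extensions of $l$ give classes that differ by an element of $B$. Hence
\[
 (l\otimes l')(\Ker(\phi,\phi'))=\big(\tilde l(\Theta(\phi)),\tilde l'(\Theta(\phi'))\big)
\]
for \emph{all} admissible extensions. This description of $\Ker$ is compatible with $\Aut(\C)$ by \eqref{e:thetaeq}.
\end{proof}

\subsection{A rational kernel}
We define $D(G,\chi,r)$ for every eigenform $G$ by the formula in Theorem \ref{t:A}.

\begin{proposition}\label{p:kernel}
Let $\chi^2=1$ and $\chi(-1)=(-1)^{n+1}$. Let $G$ run through an orthogonal basis of $S_\kk(N)$ consisting of eigenforms outside $S$. Then $\sum_GD(G,\chi,1)\,G\otimes G^*$ has rational Fourier coefficients.
\end{proposition}
\begin{proof}
We may assume that $S$ contains the primes dividing the conductor $\mathfrak f$ of $\chi$. Let $S'=S\setminus\{\infty\}$. At each prime there are two quadratic spaces of dimension $2n+2$ and character $\chi_p$. Choose one of them at each $p\in S'$, and the one with an even self-dual lattice at $p\notin S$. The real spaces of signatures $(2n+2,0)$ and $(2n,2)$ both have character $\chi_\infty$, and they have opposite Hasse invariants. So each choice comes from a unique global space $V$ with one of these signatures.

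The degenerate principal series $I_p(\frac12,\chi_p)$ of $\Sp_{4n}(\Q_p)$ is spanned by the Siegel--Weil sections of the two local spaces \cite{KR92}. Apply this to a section with compact support in the open orbit. We obtain finitely many triples $(V_t,\phi_t,\phi_t')$, with $\phi_t,\phi'_t$ unramified outside $S$, such that
\begin{equation}\label{e:delta}
 \sum_t\int_{V_t(\Q_{S'})^n}\omega(g)\phi_t\cdot\phi'_t\,dx=\mathbf 1_{\widehat\Gamma(N)}(g),\qquad g\in\Sp_{2n}(\Q_{S'}).
\end{equation}
Here the $dx$ are Haar measures with rational values. After averaging, $\phi_t$ and $\phi_t'$ are fixed by $\widehat\Gamma(N)$.

The product $\langle\Ker(\phi_t,\phi_t'),G\otimes G'^*\rangle$ is the hermitian pairing of the lifts of $G$ and $G'$ formed with $\phi_t$ and $\overline{\phi_t'}$. We compute it by Theorem \ref{t:rallis}. By Lemma \ref{l:coeff}, the archimedean integral is the same function of $s$ for all $t$, up to sign. By Schur orthogonality its value at $s=0$ lies in $\pi^{-\ell}\Q^\times$. The self-dual measure on $V_t(\Q_{S'})^n$ lies in $\mathfrak f^{n/2}\Q^\times dx$, and $B^S(0)\in\pi^{(n+1)^2}\mathfrak f^{1/2}\Q^\times$. Choose $\gamma_t\in\Q^\times$, depending only on $V_t$, to make the rational constants and signs equal. In the sum over $t$, the integral over $\Sp_{2n}(\Q_{S'})$ becomes a rational volume by \eqref{e:delta}, and the $L$-function is holomorphic by Lemma \ref{l:nolift}. Since $\ell+(n+1)^2=|\kk|+n+1$ and $(i\Ga(\chi))^{n+1}=\pm\mathfrak f^{(n+1)/2}$, a common rescaling of the $\gamma_t$ gives
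\begin{equation}\label{e:sumker}
 \sum_t\gamma_t\Ker(\phi_t,\phi'_t)=\sum_GD(G,\chi,1)\,G\otimes G^*.
\end{equation}

Let $\nu\in\widehat\Z^\times$ be the cyclotomic character of $\sigma$, and let $g^\nu$ be the conjugate of $g$ by ${\rm diag}(\nu1_n,1_n)$. The formulas of the Schr\"odinger model give $\sigma\circ\omega(g)\phi=\omega(g^\nu)(\sigma\circ\phi)$. The right side of \eqref{e:delta} is rational and invariant under $g\mapsto g^\nu$. So \eqref{e:delta}, and with it \eqref{e:sumker}, also holds for $\sigma\circ\phi_t$ and $\sigma\circ\phi'_t$. By Proposition \ref{p:kereq}, $\sigma$ fixes \eqref{e:sumker}.
\end{proof}

\section{The standard motive}\label{s:motive}
In Sections \ref{s:motive}--\ref{s:eis} we assume the hypotheses of Theorem \ref{t:B}. Put $\lambda_j=k_j-j$ for $j\le n$, $\lambda_{n+1}=0$, and $\lambda_{j'}=-\lambda_j$, where $j'=2n+2-j$. Then
\begin{equation}\label{e:gap}
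 \lambda_j-\lambda_{j+1}\ge2\qquad(1\le j\le2n).
\end{equation}
The representation $\Pi$ is self-dual, with trivial central character and infinitesimal character $(\lambda_j)$. Let $\K=\Q(i)$. The base change $\Pi_\K$ is cuspidal because $2n+1$ is odd, and it is tempered \cite{Ca}.

Put $\Omega=\Delta(i)^{1/12}>0$, where $\Delta$ is the discriminant form, and $\varpi=\sqrt\pi\,\Omega$. We use two classical facts \cite{Sh75}. An elliptic nearly holomorphic form of weight $k\in\frac12\Z$, whose Fourier coefficients lie in $\Qb[1/\pi y]$, takes values in $\Qb\,\Omega^k$ at points of $\K$. If $\mu$ is a Hecke character of $\K$ of infinity type $(z/\bar z)^t$, $t\in\Z$, then by Damerell's theorem
\begin{equation}\label{e:dam}
 L^S(r,\mu)\in\Qb\,\pi^r\varpi^{2|t|}\qquad(1-|t|\le r\le|t|).
\end{equation}

\subsection{Automorphic forms on $\U(2n,1)$}
Let $V=\K^{2n+1}$ with the hermitian form ${\rm diag}(1,\ldots,1,-1)$, and let $K_V=\U(2n)\times\U(1)$. The holomorphic tangent space $\p_+$ of the ball of negative lines has weights $e_t-e_{2n+1}$. Let $\D_j$ be the discrete series of infinitesimal character $(\lambda_t)$ whose Harish-Chandra parameter has last entry $-\lambda_j$. Its dual is $\D_{j'}$, and its minimal $K_V$-type $\rho_j$ has highest weight
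\begin{equation}\label{e:rho}
 \big((n+2-t-\lambda_t)_{t=2n+1,\ldots,j+1},\ (n-t-\lambda_t)_{t=j-1,\ldots,1};\ j-n-1-\lambda_j\big).
\end{equation}
The group $\U(V)$ is quasi-split at every prime. Let $\Sigma_f$ be the product of the generic members of the packets attached to $\Pi_\K$. Since these members are unique, $\Sigma_f$ is isomorphic to its dual and to its twist by $h\mapsto\bar h$. By \cite{Mok,KMSW}, the discrete automorphic representations with finite part $\Sigma_f$ are exactly the $\Sigma_j=\D_j\otimes\Sigma_f$, and discrete automorphic representations with generic parameter have multiplicity one.

\begin{lemma}\label{l:cusp}
Let $\Phi$ be a character twist of $\Pi_\K$, or the isobaric sum of such a twist and a character. An automorphic form on a unitary group is cuspidal if it is a generalized Hecke eigenvector with the eigenvalues of $\Phi$.
\end{lemma}
\begin{proof}
Otherwise the eigenvalues are induced from a cuspidal representation of a proper Levi subgroup. After base change, a general linear factor of this subgroup contributes two members of equal rank to the cuspidal support. This contradicts the theorem of Jacquet and Shalika.
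\end{proof}

Let $X$ be the tower of PEL Shimura varieties of ${\rm GU}(V)$, and $\overline X$ its toroidal compactification. As $\dim V$ is odd, ${\rm GU}(V)$ is the product of $\U(V)$ and its centre. The $\Sigma_j$ have trivial central character, so we may regard them as representations of either group. Let $\V$ be the variation of Hodge structure of weight $0$ attached to the algebraic representation with infinitesimal character $(\lambda_t)$.

Let $\mathcal A_j\simeq\Sigma_f$ be the space of functions $f:[\U(V)]\to\rho_j^*$ with $f(hk)=k^{-1}f(h)$ and with components in $\Sigma_j$. The type $\rho_j^*$ is the Cartan component of $\bigwedge^{j-1}\p_+\otimes E_j$, where $E_j$ is the Kostant component of $\bigwedge^{2n+1-j}\p_+^*\otimes\V$. So $f$ is a harmonic $\V$-valued $2n$-form of Hodge type $(n+\lambda_j,n-\lambda_j)$. It is also a Dolbeault representative of its image in the corresponding graded piece $H^{j-1}(\overline X,E_j^{\rm sub})$ of $H_c^{2n}(X,\V)$; see \cite{Ha90}. Automorphic forms compute Betti cohomology \cite{Fr} and coherent cohomology of canonical extensions \cite{Su}. Hence, by duality and Lemma \ref{l:cusp}, the $\Sigma_f$-isotypic part of this graded piece is $\mathcal A_j$, and that of both $H^{2n}_c(X,\V)$ and $H^{2n}(X,\V)$ is $\bigoplus_j\mathcal A_j$.

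\subsection{Normalized classes}\label{s:norm}
A representation $E$ of $K_V$, with a fixed $\Qb$-form, gives a bundle on each component of $X$. An element $h\in\U(V)(\R)$ identifies $E$ with the fibre at $ho$, where $o$ is the base point. Call $h$ \emph{special} if its entries are algebraic and the line $ho$ is defined over $\K$.

For irreducible $E$ the bundle is built from the two Hodge bundles of the universal abelian scheme, so it has a model over $\Qb$. For special $h$ the abelian variety at $ho$ is isogenous to a power of $\C/\Z[i]$. The algebraic vectors of the fibre therefore form a constant multiple of $E(\Qb)$, with a constant independent of $h$. Dividing by it, we get the \emph{normalized} model, whose fibres at special $h$ are $E(\Qb)$. The Hecke orbit of $o$ is Zariski dense. So a holomorphic form is normalized if its values on $\U(V)(\A_f)$ are algebraic. For the same reason, normalized models are compatible with tensor products, Hecke translations, restriction to sub-ball quotients, and equivariant linear maps with algebraic entries. We call $f\in\mathcal A_j$ normalized if its class is rational for the normalized model of $E_j^{\rm sub}$. Such $f$ make up a $\Qb$-form of $\mathcal A_j$.

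The periods of an algebraic de Rham eigenbasis of $\C/\Z[i]$ are $\pi\Omega$ and $\Omega^{-1}$ up to $\Qb^\times$. Their ratio is $\varpi^2$. Thus the de Rham structure on the part of type $(t,-t)$ of $\V$, or of ${\rm End}_\K(H^1)$, is $\varpi^{2t}$ times the normalized one. By the Kodaira--Spencer isomorphism, the algebraic structure on $\Omega^1_X$ is $\varpi^2$ times the normalized structure on $\p_+^*$. Finally, for an invariant metric that is algebraic on $\p_+$, an arithmetic quotient of the $l$-dimensional ball has volume in $\Qb\,\pi^l$, by Gauss--Bonnet.

\begin{lemma}\label{l:period}
Let $Z\to X$ be the sub-ball quotient of dimension $l$ attached to a $\K$-subspace of $V$. Let $f\in\mathcal A_{l+1}$ be normalized, and let $\Theta$ be a normalized holomorphic automorphic form on $Z$ with values in $E_{l+1}^*\otimes\bigwedge^l\p_{Z,+}^*$. Then the contraction of $\Theta$ with the pullback of the $(0,l)$-form $f$ has mean value in $\Qb\,\varpi^{-2l}$.
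\end{lemma}
\begin{proof}
The map extends to the toroidal compactifications, compatibly with canonical extensions \cite{Ha89}, and sends boundary to boundary. Hence $\varpi^{2l}\Theta\cup f$ is a $\Qb$-rational class in $H^l(\overline Z,\Omega^l)$. Its trace is algebraic and equals $(2\pi i)^{-l}$ times its integral \cite{Ha90}. Now divide by the volume.
\end{proof}

\subsection{The motive and its periods}
Composing the $\K$-action and the level structure with complex conjugation defines a descent datum from $\K$ to $\Q$ on $X$ and on the universal abelian scheme; compare \cite{BG}. It carries the Hecke action of $h$ to that of $\bar h$. The system $\V$ is cut out of a tensor power of ${\rm End}_\K(H^1)$, and it descends because it is self-dual. With coefficients in $\Qb\subset\C$, we put
\[
 M={\rm Hom}_{\U(V)(\A_f)}\big(\Sigma_f,H^{2n}(X,\V)(n)\big).
\]
An involution of $\Sigma_f$ intertwining $h$ and $\bar h$ descends $M$ to $\Q$. The involution is unique up to sign, and we choose the sign so that the infinite Frobenius $F_\infty$ has determinant $1$ on $M$. As usual, a motive means here the system of realizations cut out by the Hecke correspondences.

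The name \emph{standard motive} is justified by the following facts, which are not used below. Over $\K$ the $\ell$-adic realizations of $M$ have the Frobenius polynomials of $\Pi_\K$ at almost all places \cite[\S7.3]{Mor}. They are irreducible for a set of $\ell$ of positive density \cite{PT}. For such $\ell$ the condition on the determinant shows that they are the Galois representations of $\Pi$ over $\Q$.

The Hodge decomposition of $M$ consists of lines of types $(\lambda_j,-\lambda_j)$. Poincar\'e duality gives a non-degenerate form $(\ ,\ )$ on $M$, algebraic on both $M_B$ and $M_{dR}$. Since the rank is odd, it is symmetric and preserved by $F_\infty$. Choose a $\Qb$-basis $(v_j)$ of $M_{dR}$ with $v_j\in F^{\lambda_j}$. Let $\omega_j$ be the component of $v_j$ of type $(\lambda_j,-\lambda_j)$, and put $Q_j=(\omega_j,F_\infty\omega_j)$.

\begin{proposition}\label{p:motive}
Let $f_j\in\mathcal A_j$ be normalized and non-zero. Then
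\[
 Q_j\sim\varpi^{4(\lambda_j+n)}\|f_j\|^2,\qquad Q_jQ_{j'}\sim1,\qquad c^+(M)^2\sim c^-(M)^2\sim Q_1\cdots Q_n.
\]
\end{proposition}
\begin{proof}
The composite of $F_\infty$ with complex conjugation preserves the Hodge types and the de Rham structure of $H^{2n}(X,\V)(n)$. So $Q_j$ is, up to $\Qb^\times$, the Hodge norm $(2\pi i)^{-2n}\int\alpha\wedge\bar\alpha$ of a harmonic form $\alpha\in\mathcal A_j$ whose graded class is de Rham rational. By Section \ref{s:norm} we may take $\alpha=\varpi^{2(\lambda_j+n)}f_j$, and the volume cancels the power of $\pi$.

Next, $(\omega_j,\omega_{j'})=(v_j,v_{j'})\sim1$, and the involution $F_\infty$ exchanges $\C\omega_j$ and $\C\omega_{j'}$. This gives $Q_jQ_{j'}\sim1$, and in particular $Q_{n+1}\sim1$.

Let $\gamma_1,\ldots,\gamma_l$ be an orthonormal $\Qb$-basis of $M_B^\pm$, so that $l\in\{n,n+1\}$. The quotient of $M_{dR}$ in the definition of $c^\pm$ is dual to the span of $v_1,\ldots,v_l$. Hence $c^\pm(M)\sim\det((\gamma_t,\omega_j))_{t,j\le l}$. The square of this determinant is the Gram determinant of the vectors $\frac12(\omega_j\pm F_\infty\omega_j)$. These are pairwise orthogonal, and the square of the $j$-th is a non-zero rational multiple of $Q_j$.
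\end{proof}

\section{Theta lifts between unitary groups}\label{s:unitary}
For $1\le j\le n$ put $c_j=\lambda_j-1$, so that $\lambda_j>c_j>\lambda_{j+1}$ by \eqref{e:gap}. Choose Hecke characters $\mu_j$ of $\K$, trivial on $\A^\times$, of infinity type $(z/\bar z)^{c_j}$. We require that their components at the inert prime $3$ be distinct, and so ramified that the parameter of $\Pi_\K\otimes\mu_j$ at $3$ does not contain the trivial representation. Enlarge $S$ to contain all ramified primes. For $\Phi$ on $\GL_m(\A_\K)$ of infinity type $((z/\bar z)^{t_1},\ldots,(z/\bar z)^{t_m})$, put
\[
 A(\Phi)=|t_1|+\ldots+|t_m|,\qquad\LL(\Phi)=\pi^{-m}\varpi^{-2A(\Phi)}L^S(1,\Phi).
\]
Our $\Phi$ will be tempered with algebraic Satake parameters, so enlarging $S$ does not affect $\LL(\Phi)$ modulo $\Qb^\times$. We shall prove the following.

\begin{theorem}\label{t:factor}
For $1\le j\le n$ we have $\LL(\Pi_\K\otimes\mu_j)\sim\prod_{t\le j}\varpi^{-4\lambda_t}Q_t$.
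\end{theorem}

\subsection{The Weil representation}
Consider hermitian spaces $V'$ and $W$ over $\K$, with orthogonal bases, of signatures $(p,q)$ and $(a,b)$, where $q\le1$ and $a\ge b$. The Fock model is a polynomial ring in $d=\dim V'\dim W$ variables, scaled to have algebraic norms. We use only polynomials in the matrices $z\in M_{p\times a}$ and $w\in M_{p\times b}$ that belong to the positive part of $V'$. The weight of $z_{tl}$ is $e_t+e_l'$, and that of $w_{tl}$ is $-e_t-e'_{a+l}$. Apart from the twists by the splitting characters, the vacuum has weight $(\frac{a-b}2;\frac{b-a}2)$ for $K_{V'}$ and $(\frac{p-q}2;\frac{q-p}2)$ for $K_W$.

Let $\beta$ and $\alpha$ be partitions with at most $a$ and $b$ parts, and at most $p$ parts together. By \cite{KV}, the polynomials killed by all $\sum_t\partial^2/\partial z_{tl}\partial w_{tl'}$ contain an irreducible $K_{V'}\times K_W$-module $\mathcal H(\beta,\alpha)$. Its highest weight exceeds that of the vacuum by $(\beta,0,\ldots,0,-\alpha^{\rm rev})$ on $\U(p)$ and by $(\beta;-\alpha^{\rm rev})$ on $\U(a)\times\U(b)$. Its highest weight vector is a product of corner minors of $z$ and $w$.

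All finite Schwartz functions $\phi$ in this section take values in $\Qb$. In a Schr\"odinger model the vacuum is the Gaussian with value $1$ at $0$. We renormalize the theta kernel as $\vartheta=\pi^{d/4}\theta$.

\begin{lemma}\label{l:values}
Let $P$ be homogeneous of degree $\delta$ with algebraic coefficients. Then $\vartheta(g,h;P\otimes\phi)\in\Qb\,\varpi^{d/2+\delta}$ for all finite adelic points $g,h$.
\end{lemma}
\begin{proof}
We absorb $g$ and $h$ into $\phi$. The bases split $V'\otimes W$ into $d$ symplectic planes, so we may assume that $d=1$. Then $P$ corresponds to the Hermite function of degree $\delta$. The theta value is an algebraic multiple of $\pi^{\delta/2}$ times the value, at a point of $\K$, of a Maass--Shimura derivative of weight $\delta+\frac12$ of a unary theta series. So it lies in $\Qb\,\pi^{\delta/2}\Omega^{\delta+1/2}=\Qb\,\pi^{-1/4}\varpi^{\delta+1/2}$.
\end{proof}

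\begin{lemma}\label{l:proj}
Suppose that the $K_W$-type $\rho'$ of $\mathcal H(\beta,\alpha)$ is the lowest $K_W$-type of a holomorphic discrete series $\D'$. Then the projection to the $\D'$-isotypic part of the unitary Weil representation multiplies squared norms on $\mathcal H(\beta,\alpha)$ by a positive rational number.
\end{lemma}
\begin{proof}
For $q=0$ the number is $1$ \cite{KV}. Let $q=1$. Let $g$ be the element of the split torus of $\U(a,b)$ with parameters $t_1,\ldots,t_b$, put $x_l=\cosh^2t_l$, and let $k(g)={\rm diag}(x_l^{-1/2},1,\ldots,1;x_l^{1/2})$ be its middle Harish-Chandra component. In a lowest weight module, the compression of $g$ to the lowest $K$-type is the action of $k(g)$. The vacuum of the negative line of $V'$ has matrix coefficient $\prod x_l^{-1/2}$, while its character takes the value $\prod x_l^{1/2}$ at $k(g)$. So the compression of $\omega(g)$ to $\rho'$ is $\rho'(k(g))\prod x_l^{-1}$, whereas that of $\D'(g)$ is $\rho'(k(g))$. Both are square integrable. By Schur orthogonality the number in question is
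\[
 \int\tr\,\rho'(k(g)^2)\prod_lx_l^{-1}\,dg\Big/\int\tr\,\rho'(k(g)^2)\,dg,\qquad dg=\prod_l(x_l-1)^{a-b}\prod_{l<l'}(x_l-x_{l'})^2\,dx.
\]
These are convergent integrals over $[1,\infty)^b$ of non-negative, non-zero Laurent polynomials with rational coefficients. Convergence forces every exponent to be at most $-2$, so both are positive rational numbers.
\end{proof}

In the next lemma the base change of a representation is understood to be twisted by the inverse of the splitting character of its group.

\begin{lemma}\label{l:global}
In the situation of Lemma \ref{l:proj}, let the two real groups have $m$ and $m+1$ variables, in either order. Let $\Sigma$ be a cuspidal representation of a global form of the smaller group. Assume that $\Sigma_\infty$ is a discrete series whose isotypic part is the one in Lemma \ref{l:proj}, and whose minimal $K$-type is that of $\mathcal H(\beta,\alpha)$. Assume that the base change $\Phi$ of $\Sigma$ is a sum of non-trivial tempered cuspidal representations, and that its parameter at $3$ does not contain the trivial representation. Let $f\ne0$ be a vector-valued form of minimal $K$-type in a $\Qb$-form of the finite part of $\Sigma$.

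Then there is a global form of the larger group to which $\Sigma$ has an irreducible cuspidal lift, with base change $\Phi\boxplus1$. There are algebraic data, with archimedean part in $\mathcal H(\beta,\alpha)$, such that
\[
 \|\vartheta(f)\|^2\sim\varpi^{2A(\Phi)}\LL(\Phi)\|f\|^2.
\]
\end{lemma}
\begin{proof}
By \cite[\S4]{GI}, at each prime at least one space of dimension $m+1$ receives a non-zero lift, which is tempered with parameter $\Phi_p\oplus1$. At $3$ both spaces do, and no smaller member of their towers does. The free choice at $3$ gives a global space with the prescribed signature. Theorem \ref{t:rallis} applies, and the cuspidal lift is irreducible by Howe duality once it is non-zero.

We have $L^S(1,\Phi)\ne0,\infty$. The finite integrals converge by temperedness. They are values of rational functions of $p^{-s}$ with algebraic coefficients, and they are not identically zero \cite[\S11]{GQT}. The archimedean integral lies in $\Qb^\times$ by Schur orthogonality, Lemma \ref{l:proj} and Section \ref{s:not}. Finally $\pi^{d/2}/B^S(0)\sim\pi^{-m}$, since $d=m(m+1)$.
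\end{proof}

\subsection{Arithmeticity of the lift from the ball}
Fix $j\le n$, and put $a=2n+3-j$, $b=j-1$. We take $V'=V$, with splitting character $\mu_j^{-1}$ on $\U(V)$, and
\[
 \beta=(c_j-\lambda_t-t+j)_{t=2n+1,\ldots,j+1},\qquad\alpha=(\lambda_t-c_j+t-j+2)_{t=1,\ldots,j-1}.
\]
By \eqref{e:gap} these are partitions, and the $b$ parts of $\alpha$ are positive. Adding the vacuum weight and the twist $-c_j$, we see from \eqref{e:rho} that $\mathcal H(\beta,\alpha)=\rho_j\otimes\rho'$. Here $\rho'$ is the lowest $K_W$-type of the holomorphic discrete series $\D'$ whose Harish-Chandra parameter is, up to the splitting character,
\begin{equation}\label{e:HC}
 (c_j-\lambda_{2n+1},\ldots,c_j-\lambda_{j+1},\,0,\,c_j-\lambda_j;\ c_j-\lambda_{j-1},\ldots,c_j-\lambda_1).
\end{equation}
Let $\delta=|\alpha|+|\beta|$ and $A=A(\Pi_\K\otimes\mu_j)$. Summing the parts gives $\delta=A-1-\frac{b(b-3)}2-\frac{(a-1)(a-2)}2$. With $d=(a+b)(a+b-1)$ this becomes
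\begin{equation}\label{e:count}
 d/2+\delta=A+ab+2n.
\end{equation}

By \cite[Theorem 6.1]{Ho}, the $\D'$-isotypic part of the Weil representation is $\D\otimes\D'$ with $\D$ irreducible and unitary, and it is also the $\D$-isotypic part. The representation $\D$ contains $\rho_j$ by Lemma \ref{l:proj}, and it has infinitesimal character $(\lambda_t)$ by \cite{Pr}. So $\D=\D_j$ by \cite[Proposition 6.1]{VZ}. (This identification follows Li \cite{Li}.) Lemma \ref{l:global} now provides a space $W$ of signature $(a,b)$ and a cuspidal lift $\Xi_j$ of $\Sigma_j$ with archimedean component $\D'$.

The complex conjugate of $\Sigma_j$ is $\Sigma_{j'}$, and $f\in\mathcal A_{j'}$ takes values in $\rho_j$. For $u\in\rho'$ we can therefore view $f_u(h)=f(h)\otimes u$ as a polynomial in $(z,w)$. The lift is the holomorphic cusp form
\[
 \vartheta(f)_u(g)=\int_{[\U(V)]}\vartheta(g,h;f_u(h)\otimes\phi)\,dh.
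\]
We call a holomorphic form on $\U(W)$ \emph{normalized} if its values on $\U(W)(\A_f)$ are algebraic.

\begin{proposition}\label{p:arith}
If $f\in\mathcal A_{j'}$ is normalized, then so is $\varpi^{-(d/2+\delta-4n)}\vartheta(f)$.
\end{proposition}
\begin{proof}
Since $\phi$ is arbitrary, it suffices to consider the value at $g=1$ for an algebraic weight vector $u$. By the Hasse principle $W=W'\oplus W''$, where $W'$ is a sum of $b$ hyperbolic planes and $W''$ is positive definite. We choose the basis of $W$ accordingly and write $z=(z',z'')$. Then $f_u(h)$ is homogeneous of some degree $\delta'$ in $(z',w)$ and of degree $\delta''=\delta-\delta'$ in $z''$. We may assume that $\phi=\phi'\otimes\phi''$.

Let $\vartheta''(h;P)$ be the renormalized theta series for $W''$ attached to $\phi''$ and a polynomial $P(z'')$ of degree $\delta''$. It is holomorphic on the ball, because $\p_-$ kills polynomials in $z''$. Put $d''=d-2b(2n+1)$. By Lemma \ref{l:values}, $\varpi^{-d''/2-\delta''}\vartheta''$ is normalized.

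For $W'$ we use the Schr\"odinger model on $V^b$. Write $x=x_++x_-$ for the decomposition given by $o$. By harmonicity, a polynomial $P(z',z'';w)$ in $\mathcal H(\beta,\alpha)$ of the above degrees corresponds to an algebraic multiple of
\[
 \pi^{\delta'/2}P(\bar x_+,z'';x_+)\,e^{-2\pi(|x_+|^2+|x_-|^2)}.
\]
The restriction of $\vartheta(f)_u$ to $\U(W')$ is a component of a holomorphic hermitian modular form of total weight $e=b(2n-1)+\delta'$. As $\vartheta(f)$ is cuspidal, its Fourier coefficients $g_T$ vanish unless $T>0$. We compute $g_T$ at the point $it1_b$, $t>0$. The Weil representation contributes the power $t^{(b(2n+1)+\delta')/2}$ and the automorphy factor contributes $t^{-e/2}$. So, up to a fixed algebraic factor and for every $t$,
\begin{equation}\label{e:laplace}
 g_T=\pi^{(d-d'')/4+\delta'/2}\,t^b\!\int_{[\U(V)]}\sum_{(x,x)=T}\phi'(h_f^{-1}x)\,\vartheta''\big(h;f_u(h)(\bar y_+,z'';y_+)\big)\,e^{-4\pi t|y_-|^2}dh,
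\end{equation}
where $y=h_\infty^{-1}x$. We have used $|y_+|^2=\tr\,T+|y_-|^2$.

Now let $t\to\infty$. Only finitely many orbits of $x$ contribute, and we unfold each of them. The locus $y_-=0$ is the sub-ball of $x^\perp$, and its quotient $Z$ has dimension $2n-b$ and finite volume. In geodesic normal coordinates $Y\in\C^b$ we have $|y_-|^2=T'(Y)(\sinh|Y|/|Y|)^2$, where $T'$ is a positive hermitian form with algebraic determinant. Products of components of $\vartheta''$ and $f$ are bounded, since $f$ is cuspidal. After the substitution $Y\mapsto Y/\sqrt t$, dominated convergence therefore applies. The Gaussian integral $\int e^{-4\pi T'(Y)}dY$ is algebraic, and ${\rm vol}(Z)/{\rm vol}(X)\sim\pi^{-b}$. Thus $t^b\int$ in \eqref{e:laplace} tends to $\pi^{-b}$ times an algebraic combination of the mean values on the various $Z$ of
\begin{equation}\label{e:onZ}
 \vartheta''\big(h;f_u(h)(\bar y,z'';y)\big).
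\end{equation}
Here $h_\infty$ runs through $\U(x^\perp)(\R)h_x$ for a special $h_x$, and $y=h_x^{-1}x$ is a fixed algebraic $b$-tuple in $o^\perp$.

We claim that \eqref{e:onZ} is a contraction as in Lemma \ref{l:period}. Let $\mathcal M$ be the span of the $b\times b$ minors of $w$. Let $E'$ be the $K_V$-type in $\mathcal H(\beta,\alpha-(1,\ldots,1))$ that belongs to $u$. Up to characters, $\mathcal M\simeq\bigwedge^{2n-b}\p_+$ and $E'\simeq E_{j'}$. The product of their highest weight vectors is the highest weight vector of $\rho_j\otimes u$. So multiplication of polynomials maps the Cartan component of $\mathcal M\otimes E'$ isomorphically onto $\rho_j\otimes u$. In other words, $f_u(h)$ is the image under multiplication of the $E_{j'}$-valued $(0,2n-b)$-form $f$. On $\mathcal M$, evaluation at $w=y$ is the wedge product with $y_1\wedge\ldots\wedge y_b$. Up to an algebraic factor this is the pullback of forms to $Z$. On $E'$ we are left with the linear form $P\mapsto\vartheta''(h;P(\bar y,z'';y))$. It is obtained from $\vartheta''|_Z$ by an equivariant linear map with algebraic entries, so it is $\varpi^{d''/2+\delta''}$ times a normalized holomorphic form. The characters match, because \eqref{e:onZ} is a function on $Z$. This proves the claim.

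Lemma \ref{l:period} and the equality $(d-d'')/4+\delta'/2-b=e/2$ now give
\[
 g_T\in\Qb\,\pi^{e/2}\varpi^{d''/2+\delta''-2(2n-b)}.
\]
On the diagonal of the hermitian half-space our form is, up to this constant, a sum of products of elliptic modular forms with algebraic Fourier coefficients and weights adding up to $e$. Evaluation at $i1_b$ therefore contributes $\Omega^e=\pi^{-e/2}\varpi^e$. The powers of $\pi$ cancel, and the exponent of $\varpi$ is $e+d''/2+\delta''-4n+2b=d/2+\delta-4n$. (For $b=0$ the argument reduces to Lemma \ref{l:period} with $Z=X$.)
\end{proof}

Choose the data as in Lemma \ref{l:global}, and let $G_j\ne0$ be the normalized form of Proposition \ref{p:arith}. By Proposition \ref{p:motive}, $\varpi^{4n}\|f\|^2\sim\varpi^{4\lambda_j}Q_j^{-1}$. Together with \eqref{e:count} this yields
\begin{equation}\label{e:up}
 \varpi^{2ab}\|G_j\|^2\sim\LL(\Pi_\K\otimes\mu_j)\,\varpi^{4\lambda_j}Q_j^{-1}.
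\end{equation}

\subsection{The lift to a definite group}
\begin{proof}[Proof of Theorem \ref{t:factor}]
For $j=1$ the space $W$ is definite. Then $\|G_1\|^2$ is a finite sum of algebraic numbers, and \eqref{e:up} is the assertion. For $j\ge2$ it suffices, by \eqref{e:up} and induction, to prove that
\begin{equation}\label{e:down}
 \varpi^{2ab}\|G_j\|^2\sim\LL(\Pi_\K\otimes\mu_{j-1}).
\end{equation}
We lift $\Xi_j$ to a definite space $V'$ of dimension $a+b+1$, choosing the splitting character so that the twisted base change of $\Xi_j$ is
\[
 \Phi=(\Pi_\K\otimes\mu_{j-1})\boxplus\mu_{j-1}\mu_j^{-1}.
\]
This adds $c_{j-1}-c_j$ to \eqref{e:HC}. The resulting entries $t_1>\ldots>t_{a+b}$ satisfy $t_a>0>t_{a+1}$. So $\rho'$ is now the $K_W$-type of $\mathcal H(\beta,\alpha)$ for $\beta_l=t_l-(a+1-l)$ and $\alpha^{\rm rev}_l=|t_{a+l}|-l$. For this pair $d=(a+b)(a+b+1)$, and the degree $\delta$ satisfies $d/2+\delta=A(\Phi)+ab$.

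We claim that $\langle\Theta,G_j\rangle\in\Qb\,\|G_j\|^2$ for every normalized holomorphic form $\Theta$ of type $\rho'$. Such forms make up an admissible $\U(W)(\A_f)$-module over $\Qb$, whose complexification embeds in the automorphic forms. Its generalized eigenspace for the Hecke eigenvalues of $\Xi_j$ is a direct summand. This summand is cuspidal by Lemma \ref{l:cusp}, hence semisimple. By multiplicity one, the projection of $\Theta$ to $\Xi_j$ is therefore normalized. On the absolutely irreducible module of normalized forms in $\Xi_j$, the invariant hermitian form is a multiple of one with algebraic values. The claim follows.

By Lemma \ref{l:values} and the claim, the lift $\vartheta(G_j)(h)=\langle\vartheta(\cdot,h),G_j\rangle$ takes values in $\Qb\,\varpi^{A(\Phi)+ab}\|G_j\|^2$ on $\U(V')(\A_f)$. Its norm is a finite sum, so Lemma \ref{l:global} gives
\[
 \varpi^{2A(\Phi)+2ab}\|G_j\|^4\sim\varpi^{2A(\Phi)}\LL(\Phi)\|G_j\|^2.
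\]
Since $\LL(\mu_{j-1}\mu_j^{-1})\sim1$ by \eqref{e:dam}, this is \eqref{e:down}.
\end{proof}

\section{Eisenstein cohomology}\label{s:eis}
Put $c=c_n\ge1$. Choose Dirichlet characters $\chi_1,\chi_2$, unramified outside $S$ and sufficiently ramified at every prime of $S$, with $\chi_1(-1)=(-1)^{c+n+1}$ and $\chi_2(-1)=(-1)^{c+n}$. Then $1+c$ is critical for $\Pi\otimes\chi_1$ and $1-c$ is critical for $\Pi\otimes\chi_2$.

\begin{proposition}\label{p:split}
We have $L^S(1,\Pi_\K\otimes\mu_n)\sim\Omega^{2c}L^S(1+c,\Pi\otimes\chi_1)L^S(1-c,\Pi\otimes\chi_2)$.
\end{proposition}

Let $\tau_j$ be the automorphic induction of $\mu_j$ to $\GL_2(\A)$. It is cuspidal of weight $2c_j+1$. Let $\tau'$ be the representation generated by the holomorphic Eisenstein series of weight $2c+1$ induced from $\chi_1|\cdot|^c\times\chi_2|\cdot|^{-c}$. It is irreducible, and $\tau'_\infty\simeq\tau_{n,\infty}$. The proposition says that $L^S(1,\Pi\times\tau_n)\sim\Omega^{2c}L^S(1,\Pi\times\tau')$. All $L$-values in this section are non-zero. At $s\ge1$ this is standard. The values at $1-c$ are critical and have trivial Euler factors in $S$, so for them it follows from the functional equation.

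For $\tau\in\{\tau_n,\tau'\}$, consider the normalized induction
\[
 I(\tau)=(\tau_1\times\cdots\times\tau_{n-1}\times\tau)\otimes|\det|^{1/2}
\]
to $\GL_{2n}(\A)$ from the parabolic subgroup $\mathcal P$ with Levi factor $\GL_2^n$. We consider only vectors that are unramified outside $S$. We realize the factors in their Whittaker models, and give $I(\tau)_f$ the $\Qb$-structure defined by algebraic Whittaker functions. The component $I_\infty$ is irreducible and \emph{does not depend on $\tau$}. The components at $p\in S$ are irreducible by the choice of $\chi_1,\chi_2$.

\begin{lemma}\label{l:holo}
Replace $\tau_t$ by $\tau_t|\det|^{(n-t)s}$ for $t<n$. The Eisenstein series $E(v,s)$ of $v\in I(\tau)$ is holomorphic at $s=0$.
\end{lemma}
\begin{proof}
For $\tau_n$ we are on the unitary axis. For $\tau'$, let $T(s)$ be the intertwining operator that moves $\chi_1|\cdot|^c$ to the front. At $s=0$ its target is, up to $|\det|^{1/2}$,
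\begin{equation}\label{e:std}
 \chi_1|\cdot|^c\times\tau_1\times\cdots\times\tau_{n-1}\times\chi_2|\cdot|^{-c}.
\end{equation}
This point lies in the closed positive chamber and $2c\ne1$, so the Eisenstein series of \eqref{e:std} are holomorphic there \cite{MW}. It remains to show that $T(s)$ is holomorphic on $I(\tau')$.

At each place of $S$, normalize the local operator so that it preserves the Jacquet integrals. If it had a pole, its leading coefficient would embed an irreducible generic representation into \eqref{e:std}, inside the kernel of the Whittaker functional. This contradicts the uniqueness of that functional and the exactness of the Whittaker functor. By the functional equation for local coefficients \cite{Sha}, the remaining scalar factor of $T(s)$ is a quotient of partial $L$-functions whose value at $s=0$ is
\[
 \prod_{t<n}\frac{L^S(1+c,\tau_t^\vee\otimes\chi_1)}{L^S(1-c,\tau_t\otimes\chi_1^{-1})}.
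\]
This is finite.
\end{proof}

The representation $I_\infty$ has infinitesimal character $(\frac12\pm c_t)_t$ and is cohomological for an algebraic representation $\mathcal F'$. By Delorme's lemma \cite[III.3.3]{BW}, its lowest cohomology $H^{n^2}(\mathfrak{gl}_{2n},\SO(2n);I_\infty\otimes\mathcal F')$ has a basis $\beta^+,\beta^-$. Each $\beta^\pm$ is induced, through an algebraic Kostant vector, from a product of Eichler--Shimura classes on the $n$ blocks, with one sign under $\OO(2)/\SO(2)$ on each block. The signs in $\beta^-$ are opposite to those in $\beta^+$. We normalize these classes so that a modular form $g$ of weight $k$ corresponds to $g(z)(X-zY)^{k-2}dz$.

Let $\mathcal Y=\GL_{2n}(\Q)\backslash\GL_{2n}(\A)/\SO(2n)U$, where $U$ is small at $S$ and maximal outside $S$. Put $p(\tau')=\Omega^{2(c_1+\ldots+c_{n-1})}$ and $p(\tau_n)=\Omega^{2c}p(\tau')$.

\begin{lemma}\label{l:eisrat}
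If $v\in I(\tau)_f^U$ is algebraic, then the class of $p(\tau)^{-1}E(\beta^\pm\otimes v,0)$ in $H^{n^2}(\mathcal Y,\mathcal F')$ is $\Qb$-rational.
\end{lemma}
\begin{proof}
We begin with $\GL_2$. By \eqref{e:dam} and \cite{Sh76}, both periods of a form in $\tau_t$ with algebraic Fourier coefficients are algebraic multiples of $\Omega^{2c_t}$. For such a form in $\tau'$ the classes of both signs are algebraic, since an Eisenstein class is determined by its constant terms. The map from $\tau'_f$ to cohomology is injective for at least one sign, and the map from $\tau_{t,f}$ is injective for both.

Let $H_\tau\subset H^{n^2}(\mathcal Y,\mathcal F')$ be the generalized Hecke eigenspace of $I(\tau)$. Let ${\rm res}$ be the restriction of $H_\tau$ to the Borel--Serre face of $\mathcal P$, followed by the projection to the Kostant component and the Hecke eigenspace of the Levi factor that belong to $\tau_1\otimes\cdots\otimes\tau_{n-1}\otimes\tau$. Both $H_\tau$ and ${\rm res}$ are defined over $\Qb$, and the restriction is computed by the constant term \cite{HR}. Only the identity term survives the projection, because the blocks have distinct Hecke eigenvalues. So ${\rm res}$ sends our class to an algebraic class. It remains to prove that ${\rm res}$ is injective.

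By the first paragraph, its rank is at least $\epsilon\dim I(\tau)_f^U$, where $\epsilon=2$ for $\tau_n$ and $\epsilon=1$ for $\tau'$. On the other hand, $H_\tau$ is the cohomology of the automorphic forms with the cuspidal support of $I(\tau)$ \cite[Theorem 18]{Fr}. The members of this support are distinct, and no two of them form a segment. Hence Franke's filtration \cite[Theorem 14]{Fr} has a single piece. It is induced from the cuspidal datum in the closed positive chamber, tensored with the symmetric algebra of the split centre. By Delorme's lemma, its cohomology has dimension $\dim I(\tau)_f^U$ times the number of characters of $\OO(2n)/\SO(2n)$ that occur in the cohomology of the Levi factor. This number is at most $2$. For \eqref{e:std} it is at most $1$, since a $\GL_1$ block carries only one sign. Thus $\dim H_\tau\le\epsilon\dim I(\tau)_f^U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:split}]
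Let $\mathcal F$ be the coefficient system of $\Pi$. By multiplicity one there is $p(\Pi)\in\C^\times$ such that algebraic finite Whittaker functions of $\Pi$ give $p(\Pi)$ times $\Qb$-rational classes in the compactly supported cohomology of $\GL_{2n+1}$ in degree $n(n+1)$. We pull such a class back by the proper map $g\mapsto{\rm diag}(g,1)$ to $\mathcal Y$, which has dimension $n(n+1)+n^2$. By \eqref{e:gap} the numbers $\frac12\pm c_t$ interlace the $\lambda_t$. So $\mathcal F\otimes\mathcal F'$ has a $\GL_{2n}$-invariant linear form, and we can pair the pullback with the class of $E(\beta^\pm\otimes v,0)$. By Lemma \ref{l:eisrat}, the result lies in $\Qb\,p(\Pi)p(\tau)$.

The pairing is a Rankin--Selberg integral, which unfolds because $\Pi$ is cuspidal; see \cite{Ma,GH}. By the formula for the Whittaker coefficient of an Eisenstein series \cite{Sha}, it equals
\[
 Z_\infty^\pm\cdot\prod_{p\in S}Z_p\cdot\frac{\prod_{t<n}L^S(1,\Pi\times\tau_t)}{\prod_{t<t'<n}L^S(1,\tau_t\times\tau_{t'}^\vee)}\cdot\frac{L^S(1,\Pi\times\tau)}{\prod_{t<n}L^S(1,\tau_t\times\tau^\vee)}.
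\]
The archimedean factor $Z_\infty^\pm$ does not depend on $\tau$. By Sun's non-vanishing theorem \cite{Sun} it is non-zero for one sign, which we fix. For a prime $p\in S$, take $v_p$ with small support in the big cell, so that its Whittaker function has a non-zero algebraic value at $1$. Take the Kirillov function of $\Pi_p$ with small support near $1$ modulo the unipotent group. Then $Z_p\sim1$.

By \eqref{e:dam}, $L^S(1,\tau_t\times\tau^\vee)\sim\pi^2\varpi^{4c_t}$ for $t<n$ and for both choices of $\tau$. Dividing the two pairings, we obtain $L^S(1,\Pi\times\tau_n)/L^S(1,\Pi\times\tau')\sim p(\tau_n)/p(\tau')=\Omega^{2c}$.
\end{proof}

\section{Special values of $L$-functions}
\subsection{The reciprocity law}
\begin{proof}[Proof of Theorem \ref{t:A}]
Say that $\Ker\in M_\kk(N)\otimes M_\kk(N)$ is a \emph{kernel for $\chi$} if
\[
 \Ker-\sum_GD(G,\chi,r)\,G\otimes G^*\in S_\kk(N)^\perp\otimes S_\kk(N)^\perp.
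\]
The sum does not depend on the orthogonal eigenbasis. We claim that there is a kernel $\Ker$ for $\chi$ such that each $\sg\Ker$ is a kernel for $\sg\chi$. If $r=1$ and $\chi^2=1$, this is Proposition \ref{p:kernel}, and the holomorphy is Lemma \ref{l:nolift}.

The other cases are known, and we recall the argument to fix the normalization. Put $\kappa=n+r$. We may assume that $N$ is divisible by the conductor of $\chi$ and by exactly the primes of $S$. Let $E^\chi_\nu=E^\chi_{\kappa,N}(Z,0;Q_\nu)$ be the Eisenstein series of degree $2n$ in \cite[\S4.3]{HPSS}. It is holomorphic \cite[\S17]{Sh00}, and $\sg E^\chi_1=E^{\sg\chi}_\nu$ if $\nu$ is the cyclotomic character of $\sigma$. Multiply its $T$-th Fourier coefficient by $R(2T)$ and restrict to block diagonal matrices. This gives $RE^\chi_\nu\in M_\kk(N)\otimes M_\kk(N)$ \cite{Ib}. Its archimedean section is that of $\varphi_0(u)\wedge\varphi_0(u')$, which is $\pm i^{n\kappa}m_0$ on the open orbit; compare \cite{Liu}. The pullback formula in each variable, as in \cite[\S4.3]{HPSS}, and Lemma \ref{l:coeff} show that $L^S(s,G,\chi)$ is finite at $r$ and that, modulo $S_\kk(N)^\perp\otimes S_\kk(N)^\perp$ and up to a fixed rational factor,
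\[
 RE^\chi_\nu=\frac{\chi(\nu)^{-n}i^{n\kappa}\pi^{n\kappa-|\kk|}}{L^S(\kappa,\chi)\prod_{j=1}^nL^S(2r+2j-2,\chi^2)}\sum_GL^S(r,G,\chi)\frac{G\otimes G^*}{\langle G,G\rangle}.
\]
The denominator is an equivariant algebraic multiple of $(2\pi i)^\kappa\pi^{2nr+n(n-1)}\Ga(\chi)^{2n+1}$ \cite{Sh76}. Multiply $\Ga(\chi)^nRE^\chi_1$ by this algebraic number. Since $\sigma(\Ga(\chi))=\sg\chi(\nu)\Ga(\sg\chi)$ and $i^{(n+1)\kappa}=\pm i^{(n+1)r}$, a rational multiple of the result is the required kernel.

We finish as in \cite[Appendix]{BS} and \cite{HPSS}. Write $\Ker$ in an orthogonal eigenbasis containing $F$, apply $\sigma$, and pair with $\sg F$ in the first variable. Since $\sg\Ker$ is a kernel for $\sg\chi$, we get
\[
 D(\sg F,\sg\chi,r)\langle\sg F,\sg F\rangle(\sg F)^*\equiv\sum_G\sigma(D(G,\chi,r))\langle\sg G,\sg F\rangle\,\sg{(G^*)}
\]
modulo $\sigma(S_\kk(N)^\perp)$. This subspace is a complement to $S_\kk(N)$, and the forms $\sg{(G^*)}$ are a basis of $S_\kk(N)$. As the coefficients of $F$ lie in a CM field, $(\sg F)^*=\sg{(F^*)}$. Comparing the coefficients of this form proves the theorem.
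\end{proof}

\begin{proof}[Proof of Corollary \ref{c:A}]
The first number is a fixed rational multiple of $D(F,1,1)$, because $n+1$ is even. The gamma factor in the functional equation is $\Gamma_\R(s+1)\prod_j\Gamma_\C(s+k_j-j)$. Hence $L^S(0,F,1)$ is $\pi^{-n-1}L^S(1,F,1)$ times a rational number that depends only on $\kk$.
\end{proof}

\subsection{Comparison with Deligne's period}
\begin{proof}[Proof of Theorem \ref{t:B}]
Put $d(r)=n+1$ for $r\ge1$ and $d(r)=n$ for $r\le0$. The local factors and the root number of $\Pi\otimes\chi$ are algebraic. So Theorem \ref{t:A} and the functional equation give
\begin{equation}\label{e:all}
 L^S(r,F,\chi)\in\Qb\,\pi^{d(r)r}\,\pi^{|\kk|}\langle F,F\rangle
\end{equation}
at every critical point. We have $A(\Pi_\K\otimes\mu_n)=2(\lambda_1+\ldots+\lambda_n)+c$. Theorem \ref{t:factor} for $j=n$ therefore reads
\[
 L^S(1,\Pi_\K\otimes\mu_n)\sim\pi^{2n+1}\varpi^{2c}Q_1\cdots Q_n.
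\]
By Propositions \ref{p:split} and \ref{p:motive}, and since $\varpi^2=\pi\Omega^2$,
\[
 L^S(1+c,F,\chi_1)L^S(1-c,F,\chi_2)\sim\pi^{2n+1+c}c^\pm(M)^2.
\]
The left side is non-zero. By \eqref{e:all} it lies in $\Qb\,\pi^{2n+1+c}(\pi^{|\kk|}\langle F,F\rangle)^2$, because $(n+1)(1+c)+n(1-c)=2n+1+c$. Taking square roots gives the first assertion.

At a critical point $r$, the $+1$-eigenspace of $F_\infty$ on $M\otimes\chi(r)$ has dimension $d(r)$. The periods of $\chi$ are algebraic, so $c^+(M\otimes\chi(r))\sim\pi^{d(r)r}c^\pm(M)$ by \cite[\S5]{De}. The second assertion now follows from \eqref{e:all}.
\end{proof}

\end{document}
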